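\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\CB}{\overline{\mathbb B}}
\newcommand{\HM}{\mathscr H^m}
\newcommand{\KM}{\mathcal K_{\rm med}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\large\bf Characterizing the regularity of topological manifolds\\ by the gradient of the distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma\subset\R^n$ be a compact topological $m$-manifold without boundary, and let $\nabla d$ be the generalized gradient of the distance to $\Sigma$. We prove that $\sqrt{1-|\nabla d|^2}$ controls the Reifenberg flatness of $\Sigma$ linearly. The constant has order $\log(1+\min\{m,n-m\})$, and this order is optimal.

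It follows that $\Sigma$ has positive $\mu$-reach for every $\mu<1$ if and only if it is Reifenberg flat with vanishing constant. Such a manifold need not be of class $C^1$, which answers a question of Borrelli, Follet and Thibert. We find the sharp Dini condition on $\nabla d$ that does imply $C^1$ regularity, and we give necessary and sufficient conditions for $\Sigma$ to be of class $C^{1,\alpha}$, or of class $W^{2,p}$ with $p>m$.
\end{abstract}

\section{Introduction}

How smooth is a topological manifold $\Sigma\subset\R^n$ if the gradient of the distance to $\Sigma$ has length close to $1$ near $\Sigma$? When the length equals $1$, the manifold has positive reach and is known to be of class $C^{1,1}$. Requiring only that the length be at least $\mu<1$ defines the sets of positive $\mu$-reach, a standard class of non-smooth shapes in geometric inference \cite{CCL}. V.~Borrelli, J.-B.~Follet and B.~Thibert \cite{BFT} proved that a compact $C^1$ submanifold has positive $\mu$-reach for every $\mu<1$. In \cite[Section 3]{BFT} they leave open whether this property, conversely, forces a compact manifold to be of class $C^1$. We show that it does not, and we identify the class of manifolds that it describes. The underlying estimate also characterizes $C^{1,\alpha}$ and $W^{2,p}$ submanifolds.

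Throughout, $0<m<n$, and an \emph{$m$-manifold in $\R^n$} is a nonempty closed subset of $\R^n$ which is a topological $m$-manifold without boundary. No rectifiability or tameness is assumed. We write $\B(x,r)$ and $\CB(x,r)$ for open and closed balls, and $\pi_P$ for the orthogonal projection onto a subspace $P$. Unless stated otherwise, $a\lesssim b$ means $a\le Cb$ with an \emph{absolute} constant $C$.

\subsection{Main results}

Let $\Sigma\subset\R^n$ be closed and $d=\dist(\cdot,\Sigma)$. For $z\notin\Sigma$ let $\Gamma(z)$ be the set of points of $\Sigma$ nearest to $z$, and let $\CB(c(z),F(z))$ be the smallest ball containing $\Gamma(z)$. The generalized gradient of A.~Lieutier \cite{Lie} is $\nabla d(z)=(z-c(z))/d(z)$.

\begin{definition}[\textbf{Aperture}]
For $z\notin\Sigma$ and $R>0$ set
\[
\sigma(z):=\frac{F(z)}{d(z)}=\sqrt{1-|\nabla d(z)|^2},\qquad
\sigma_\Sigma(R):=\sup\{\sigma(z): 0<d(z)\le R\}.
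\]
We say that $\Sigma$ has \emph{positive $\mu$-reach} if $\sigma_\Sigma(R)\le\sqrt{1-\mu^2}$ for some $R>0$.
\end{definition}

\begin{definition}[\textbf{Bilateral flatness}]
For $x\in\Sigma$ and $r>0$ set
\[
\theta(x,r):=\frac1r\min_{P}\ \max\Bigl\{\sup_{y\in\Sigma\cap\CB(x,r)}\dist(y,x+P),\ \sup_{y\in(x+P)\cap\CB(x,r)}d(y)\Bigr\},
\]
where $P$ runs over the $m$-dimensional subspaces of $\R^n$. Let $\theta_\Sigma(r)$ be the supremum of $\theta(x,s)$ over $x\in\Sigma$ and $s\le r$. The set $\Sigma$ is \emph{Reifenberg flat with vanishing constant} if $\theta_\Sigma(r)\to0$ as $r\to0$.
\end{definition}

Note that always $\theta\le1$. The dimensions enter our basic estimate only through
\[
L:=\log\bigl(1+\min\{m,n-m\}\bigr).
\]

\begin{theorem}\label{thm:flat}
For every $m$-manifold $\Sigma$ in $\R^n$ and all $r,R>0$,
\begin{equation}\label{eq:main}
\theta_\Sigma(r)\lesssim L\Bigl(\sigma_\Sigma(R)+\frac rR\Bigr)
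\qquad\text{and}\qquad
\sigma_\Sigma(R)\le 8\,\theta_\Sigma(2R).
\end{equation}
For all $m$ and $n$, the factor $L$ is optimal up to an absolute constant.
\end{theorem}

In particular, the constant is absolute for curves and for hypersurfaces, and for fixed $m$ it stays bounded as $n\to\infty$. To treat Sobolev regularity we use a maximal function of the aperture. Write
\[
\ell(z,x):=\max_{a\in\Gamma(z)}|a-x|.
\]

\begin{definition}[\textbf{Global medial curvature}]
For $x\in\Sigma$ set
\[
\KM(x):=\sup\Bigl\{\frac{\sigma(z)}{\ell(z,x)}: z\notin\Sigma,\ F(z)>0\Bigr\},\qquad \sup\emptyset:=0.
\]
\end{definition}

This function is lower semicontinuous. If $x\in\Gamma(z)$, the quotient lies between $1/(2d(z))$ and $1/d(z)$, so it is comparable to the curvature of the sphere $\partial\B(z,d(z))$.

\begin{theorem}\label{thm:reg}
Let $\Sigma$ be a compact $m$-manifold in $\R^n$.
\begin{enumerate}
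\item[{\rm(1)}] $\Sigma$ has positive $\mu$-reach for every $\mu<1$ if and only if it is Reifenberg flat with vanishing constant.
\item[{\rm(2)}] If $\int_0^1\sigma_\Sigma(R)\,dR/R<\infty$, then $\Sigma$ is a $C^1$ submanifold.
\item[{\rm(3)}] For $0<\alpha<1$, $\Sigma$ is a $C^{1,\alpha}$ submanifold if and only if $\sigma_\Sigma(R)=O(R^{\alpha/(1-\alpha)})$ as $R\to0$.
\item[{\rm(4)}] For $m<p<\infty$, $\Sigma$ is a $W^{2,p}$ submanifold if and only if $\KM\in L^p(\Sigma,\HM)$.
\end{enumerate}
\end{theorem}

Here a submanifold of a given class is a set that is locally congruent to the graph of a function of that class. The next result shows that the condition in (2) is sharp. It also gives the negative answer to the question from \cite{BFT}.

\begin{theorem}\label{thm:dini}
Let $\omega\colon[0,1]\to[0,1]$ be continuous, nondecreasing and concave, with $\omega(0)=0$ and $\int_0^1\omega(t)\,dt/t=\infty$. Then there is a Jordan curve $\Sigma\subset\R^2$ with $\sigma_\Sigma(R)=O(\omega(R))$ which has no tangent line at one of its points. This curve has positive $\mu$-reach for every $\mu<1$.
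\end{theorem}

\begin{remark*}
The link between positive reach and $C^{1,1}$ regularity goes back to H.~Federer \cite[Remark 4.20]{Fed}. For topological manifolds it was proved by A.~Lytchak \cite{Lyt}; A.~Lieutier and M.~Wintraecken \cite{LW} gave a homological proof. It corresponds to the case $\sigma_\Sigma(R)=0$ of \eqref{eq:main}. The `only if' part of Theorem~\ref{thm:reg}\,(3) is due to Borrelli, Follet and Thibert \cite{BFT}, who also show that the exponent is sharp. Our contribution to (3) is the converse.
\end{remark*}

\begin{remark*}
For each \emph{fixed} $\mu<1$, A.~Commaret constructed a non-rectifiable set of positive $\mu$-reach; see the account in \cite[Section 3]{BFT}. By Theorem~\ref{thm:reg}\,(1), one curve can serve for all $\mu<1$ at once. It suffices to take one of the well-known snowflakes of infinite length that are Reifenberg flat with vanishing constant, cf.\ \cite{DT}.
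\end{remark*}

\begin{remark*}
S.~Kolasi\'nski, P.~Strzelecki and H.~von der Mosel \cite{KSM} characterized $W^{2,p}$ submanifolds, $p>m$, by the integrability of global Menger and tangent-point curvatures. They assume lower Ahlfors regularity and a bound of bilateral flatness by unilateral flatness. G.~C.~David and V.~Vellis \cite{DV} obtain a bound of the latter kind on linearly locally contractible manifolds. Here the a priori hypothesis is purely topological. To pass from flatness to $W^{2,p}$ we follow the scheme of \cite{KSM}: uniform lower density bounds, then decay of flatness, then a pointwise inequality of P.~Haj\l asz.
\end{remark*}

\subsection{Main ideas and plan of the proof}

Most of the work goes into the first inequality in \eqref{eq:main}. It has three stages.

First, a maximum principle shows that convex combinations of points of $\Sigma$ lie close to $\Sigma$. Under a uniform bound on the aperture, estimates of this kind are due to D.~Attali, A.~Lieutier and D.~Salinas \cite{ALS}. We need a version in which the aperture may grow with the distance from a base point.

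Second, the absence of boundary lets us extend segments. A degree argument shows that $2a-b$ is close to $\Sigma$ for $a,b\in\Sigma$. Thus $\Sigma$ is almost closed under affine operations.

Third, we look for a plane. Building it from a basis would cost a power of the dimension. Instead we construct a nonlinear map that behaves like the orthogonal projection onto the missing plane, and we linearize it. The logarithm comes from the dyadic argument of P.~Enflo, J.~Lindenstrauss and G.~Pisier \cite{ELP}; see also N.~Kalton \cite{Kal} for the approximation of almost linear maps on $\R^n$. Our example showing that the logarithm is needed is modelled on the map of Kalton and N.~T.~Peck \cite{KP}.

Section 2 collects the tools. Section 3 contains the three stages above. In Section 4 we derive regularity from flatness. Section 5 gives the reverse implications and the examples.

\section{Preliminaries}

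\subsection{The distance function}

Fix $z\notin\Sigma$ and drop it from the notation. Let $c'=\sum\lambda_ia_i$, with $a_i\in\Gamma$, be the point of $\conv\Gamma$ nearest to $z$. Then $\langle z-c',a-c'\rangle\le0$ for $a\in\Gamma$, so $|a-c'|^2\le d^2-|z-c'|^2$. On the other hand,
\[
\sum\lambda_i|a_i-w|^2=d^2-|z-c'|^2+|w-c'|^2\qquad\text{for all }w\in\R^n.
\]
Hence $c'=c$ and $F^2=d^2-|z-c|^2$.

Put $e=z-c$. The usual formula for the one-sided derivative of a minimum gives
\begin{equation}\label{eq:der}
\partial_e(d^2)=2\min_{a\in\Gamma}\langle z-a,e\rangle=2|e|^2=2(d^2-F^2).
\end{equation}
Since $d$ is $1$-Lipschitz, we also have
\begin{equation}\label{eq:centre}
d(c)\ge d-|z-c|=d\bigl(1-\sqrt{1-\sigma^2}\bigr)\ge\tfrac12\sigma F.
\end{equation}

\subsection{Homology of manifolds}

All homology groups have coefficients in $\mathbb Z_2$. If $M$ is a topological manifold without boundary and $A\subset M$ is closed, then
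\begin{equation}\label{eq:vanish}
H_j(M,M\setminus A)=0\qquad\text{for }j>\dim M;
\end{equation}
see \cite[Theorem VI.7.8]{Bre}.

\begin{lemma}\label{lem:degree}
Let $\Sigma$ be an $m$-manifold, $U\subset\Sigma$ open, $A\subset U$ compact and $x\in A$. Suppose that $h\colon(U,U\setminus A)\to(\Sigma,\Sigma\setminus\{x\})$ is homotopic to the inclusion as a map of pairs. Then $h$ induces a nonzero map on $H_m$. In particular, $x\in h(U)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.27]{Hat}, some class in $H_m(U,U\setminus A)$ restricts to the generator of $H_m(U,U\setminus\{x\})\cong H_m(\Sigma,\Sigma\setminus\{x\})$. So the inclusion induces a nonzero map, and so does $h$. A map omitting $x$ induces zero.
\end{proof}

\subsection{Approximate projections}

A map $f$ is \emph{homogeneous} if $f(tu)=tf(u)$ for all real $t$. It is important below that the bound in the next lemma does not depend on the dimension of the target.

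\begin{lemma}\label{lem:linear}
Let $V\subset\R^n$ be a subspace of dimension $N$. Let $f\colon V\to\R^n$ be continuous and homogeneous, with
\[
|f(u+v)-f(u)-f(v)|\le\eta(|u|+|v|)\qquad\text{for }u,v\in V.
\]
Then there is a linear map $T\colon V\to\R^n$ such that $|f(v)-Tv|\lesssim\eta\log(N+1)|v|$.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. After subtracting a best linear approximation from $f$, we may also assume that $D:=\max_{|z|=1}|f(z)|$ cannot be decreased by subtracting a linear map.

Consider the compact set of pairs of unit vectors $(z,w)\in V\times\R^n$ with $\langle w,f(z)\rangle=D$. The convex hull of the corresponding tensors $w\otimes z$ contains $0$. Otherwise some linear $T$ would satisfy $\langle w,Tz\rangle>0$ for all these pairs, and subtracting a small multiple of $T$ would decrease $D$. So there is a probability measure on these pairs under which $w\otimes z$ has mean zero.

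Choose $M=2^q$ with $4N\le M<8N$. For $M$ independent samples $(z_i,w_i)$, the matrix $B=M^{-1}\sum w_i\otimes z_i$ has mean squared Hilbert--Schmidt norm $1/M$. We fix a sample with $\|B\|_{HS}^2\le1/M$.

Let $g_1,\dots,g_M$ be standard Gaussian variables, and let $G$ be a centred Gaussian vector in $V$ with covariance $N^{-1}\mathrm{Id}$, all independent. Set
\[
Z_I=M^{-1/2}\sum_{i\in I}g_iz_i,\qquad W=M^{-1/2}\sum_{i=1}^Mg_iw_i,\qquad Y=Z_{\{1,\dots,M\}}+G.
\]
Then $\E|W|^2=1$ and $\E|Y|^2=2$. The vector $X=f(G)+\sum_if(Z_{\{i\}})$ satisfies $\E\langle W,X\rangle=D$.

For a dyadic block $I\subset\{1,\dots,M\}$ with halves $I',I''$ put $\xi_I=f(Z_I)-f(Z_{I'})-f(Z_{I''})$. For blocks of one size these vectors are independent. They have mean zero because $f$ is odd, and $\E|\xi_I|^2\le2\eta^2|I|/M$. So their sum has $L^2$ norm at most $\sqrt2\,\eta$. Summing over the $q$ sizes and adding the error caused by $G$, we get
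\[
\|f(Y)-X\|_{L^2}\le(\sqrt2\,q+2)\eta .
\]
The covariance $\Lambda$ of $Y$ is at least $N^{-1}\mathrm{Id}$, and $\E[W|Y]=B\Lambda^{-1}Y$. Hence
\[
\E\bigl|\E[W|Y]\bigr|^2=\operatorname{tr}(B\Lambda^{-1}B^*)\le N/M\le\tfrac14 .
\]
As $|f(Y)|\le D|Y|$, this gives $\E\langle W,f(Y)\rangle\le D/\sqrt2$. Therefore $D\le D/\sqrt2+(\sqrt2\,q+2)\eta$, which proves the lemma.
\end{proof}

\begin{definition}
A continuous homogeneous map $f\colon\R^n\to\R^n$ is an \emph{$\eta$-projection} if for all $u,v\in\R^n$
\[
|f(u)|\le|u|,\qquad|u-f(u)|\le|u|,\qquad|\langle f(u),v-f(v)\rangle|\le\eta|u||v|.
\]
\end{definition}

If $f$ is an $\eta$-projection, so is $\mathrm{Id}-f$. The last condition implies
\begin{equation}\label{eq:sym}
|\langle f(u),v\rangle-\langle u,f(v)\rangle|\le2\eta|u||v|.
\end{equation}
Taking scalar products with an arbitrary unit vector and using \eqref{eq:sym}, we obtain
\begin{equation}\label{eq:add}
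|f(u+v)-f(u)-f(v)|\le4\eta(|u|+|v|),\qquad|f(f(u))-f(u)|\le3\eta|u|.
\end{equation}

\begin{lemma}\label{lem:proj}
Let $f$ be an $\eta$-projection and $k\ge1$. Suppose that $\Delta=\eta\log(k+1)$ is smaller than a suitable absolute constant. Then there is a subspace $P$ with
\begin{equation}\label{eq:fixed}
|f(p)-p|\lesssim\Delta|p|\qquad\text{for }p\in P,
\end{equation}
such that either $\dim P=k+1$, or $|f(z)-\pi_Pz|\lesssim\Delta|z|$ for all $z\in\R^n$.
\end{lemma}

\begin{proof}
Among the subspaces of dimension at most $k+1$ on which $|f(v)-v|\le|v|/2$, choose one of largest dimension and call it $V$. Lemma~\ref{lem:linear} gives a linear map $T$ on $V$ with $|f(v)-Tv|\lesssim\Delta|v|$. Then $|Tv|\ge|v|/4$, so $P=T(V)$ has the same dimension as $V$. By \eqref{eq:add},
\[
f(Tv)=f(f(v))+f(Tv-f(v))+O(\eta|v|)=Tv+O(\Delta|v|).
\]
This proves \eqref{eq:fixed}.

Suppose that $\dim P\le k$. Let $|z|=1$ and $u=f(z)-\pi_Pf(z)$. By \eqref{eq:add} and \eqref{eq:fixed}, we have $|f(u)-u|\lesssim\Delta$. If $u\ne0$, homogeneity and \eqref{eq:add} yield
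\[
|f(v)-v|\lesssim\bigl(\Delta+\Delta/|u|\bigr)|v|\qquad\text{for }v\in P\oplus\R u .
\]
The maximality of $\dim V$ now forces $|u|\lesssim\Delta$. Finally, \eqref{eq:sym} and \eqref{eq:fixed} give $\langle f(z),p\rangle=\langle z,p\rangle+O(\Delta)$ for unit vectors $p\in P$. Thus $|\pi_Pf(z)-\pi_Pz|\lesssim\Delta$ as well.
\end{proof}

\subsection{Two further tools}

We use the following theorem of Haj\l asz \cite[Theorem 1]{Haj}. Let $\Omega\subset\R^m$ be a ball and $1<p<\infty$. If $u,g\in L^p(\Omega)$ and
\[
|u(\xi)-u(\xi')|\le\bigl(g(\xi)+g(\xi')\bigr)|\xi-\xi'|
\]
for all $\xi,\xi'$ outside a null set, then $u\in W^{1,p}(\Omega)$.

We also use Szpilrajn's theorem \cite[Chapter VII]{HW}: a separable metric space of zero $\HM$-measure has topological dimension less than $m$. So every nonempty open subset of an $m$-manifold has positive $\HM$-measure.

\section{From small aperture to flatness}

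For $x\in\R^n$, $\eps\ge0$ and $\kappa>0$ we say that \emph{condition $\mathbf A(x,\eps,\kappa)$ holds} if
\[
\sigma(z)\le\eps+\kappa\,\ell(z,x)\qquad\text{whenever }0<d(z)\le1/\kappa .
\]
This condition is closed in $x$. By the triangle inequality,
\begin{equation}\label{eq:shift}
\mathbf A(x,\eps,\kappa)\quad\Longrightarrow\quad\mathbf A(y,\eps+\kappa|x-y|,\kappa).
\end{equation}
Our goal in this section is the following local estimate.

\begin{proposition}\label{prop:local}
Let $\Sigma$ be an $m$-manifold in $\R^n$ and $x\in\Sigma$. If $\mathbf A(x,\eps,\kappa)$ holds, then
\[
\theta(x,r)\lesssim L(\eps+\kappa r)\qquad\text{for all }r>0 .
\]
Moreover, there is an absolute constant $c_0>0$ such that $L(\eps+\kappa r)\le c_0$ implies
\begin{equation}\label{eq:ahlfors}
\HM(\Sigma\cap\B(x,r))\ge\omega_m(r/4)^m,
\end{equation}
where $\omega_m$ is the volume of the unit ball in $\R^m$.
\end{proposition}

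The first inequality in \eqref{eq:main} follows by taking $\eps=\sigma_\Sigma(R)$ and $\kappa=1/R$.

\subsection{Convex combinations}

The first lemma holds for arbitrary closed sets.

\begin{lemma}\label{lem:convex}
Let $y=\sum\lambda_ix_i$ be a convex combination of points of $\Sigma$, and let $v=(\sum\lambda_i|x_i-y|^2)^{1/2}$. If $\mathbf A(y,\eps,\kappa)$ holds, then
\[
d(y)\le9(\eps+\kappa v)\,v .
\]
\end{lemma}

\begin{proof}
Put $\eta=\eps+\kappa v$ and $h=d(y)$. Since $d(z)^2\le\sum\lambda_i|z-x_i|^2=|z-y|^2+v^2$, we have
\begin{equation}\label{eq:Phi}
\Phi(z):=d(z)^2-|z-y|^2\le v^2\qquad\text{for all }z .
\end{equation}
In particular $h\le v$, so we may assume $v>0$ and $\eta\le1/8$. Set $t=v/(8\eta)$. Then $t\ge h$ and $\kappa t\le1/8$. We may also assume $h>5\eta^2t$, because $5\eta^2t<\eta v$. Consider
\[
\Psi:=\frac{\Phi}{d}+5\eta^2d\qquad\text{on}\qquad Z:=\{z:0<d(z)\le t,\ \Psi(z)\ge h\}.
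\]
The set $Z$ contains $y$. On $Z$ we have $d\ge\Phi/d\ge h-5\eta^2t>0$, and hence $|z-y|<d\le t$. So $Z$ is compact.

Fix $z\in Z$. From $\ell(z,y)\le2d$ we get $\sigma\le\frac18+\frac14<\frac12$. From $\ell(z,y)\le|c-y|+F$ we get $F\le\eps d+\frac18(|c-y|+F)$, and therefore
\begin{equation}\label{eq:F}
F^2\le3\eps^2d^2+|c-y|^2 .
\end{equation}
Let $e=z-c$. By \eqref{eq:der}, we have $\partial_ed=d(1-\sigma^2)\ge\frac34d$ and
\[
\partial_e\Phi=2\langle y-c,z-c\rangle=|y-c|^2-F^2+\Phi .
\]
Together with \eqref{eq:F} and $\Phi>0$, this yields
\[
\partial_e\Psi=\frac{|y-c|^2-F^2}{d}+\frac{\Phi F^2}{d^3}+5\eta^2\partial_ed\ \ge\ -3\eps^2d+\tfrac{15}4\eta^2d\ >\ 0 .
\]
Thus the maximum of $\Psi$ on $Z$ can only be attained where $d=t$. At such a point \eqref{eq:Phi} gives
\[
h\le v^2/t+5\eta^2t\le9\eta v. \qedhere
\]
\end{proof}

We now begin the proof of Proposition~\ref{prop:local}. After translating and scaling, $x=0$ and $r=1$. Put
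\[
\delta=900(\eps+\kappa),\qquad\Delta=L\delta,\qquad S=\Sigma\cap\CB(0,1).
\]
Since $\theta\le1$, we may assume that $\Delta$, and hence $\delta$, is smaller than a suitable absolute constant.

The number $v$ in Lemma~\ref{lem:convex} is at most the radius of any ball containing the points $x_i$. Hence that lemma and \eqref{eq:shift} give
\begin{equation}\label{eq:conv}
d\le\delta s\ \text{ on }\conv X,\qquad\text{if }X\subset\Sigma\cap\CB(0,50)\text{ lies in a closed ball of radius }s .
\end{equation}

\subsection{A retraction and approximate reflections}

The next lemma uses the iteration of E.~Michael \cite{Mic} for paraconvex sets.

\begin{lemma}\label{lem:retract}
There is a continuous map $\rho\colon\CB(0,10)\to\Sigma$ with $|\rho(z)-z|\le4d(z)$.
\end{lemma}

\begin{proof}
The open sets $\{z:|z-a|<2d(z)\}$, $a\in\Sigma$, cover $\R^n\setminus\Sigma$. Take a locally finite partition of unity $(\varphi_a)$ subordinate to this cover. Put $g(z)=\sum\varphi_a(z)\,a$ off $\Sigma$ and $g(z)=z$ on $\Sigma$. Then $|g(z)-z|\le2d(z)$, so $g$ is continuous. By \eqref{eq:conv},
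\[
d(g(z))\le2\delta d(z)\le d(z)/2\qquad\text{if }|z|+2d(z)\le50 .
\]
Let $|z|\le10$. Then $d(z)\le10$, because $0\in\Sigma$. By induction, the iterates $z_j=g^j(z)$ satisfy
\[
d(z_j)\le2^{-j}d(z),\qquad|z_j-z|\le4(1-2^{-j})d(z).
\]
So the maps $g^j$ converge uniformly on $\CB(0,10)$, and their limit is the required map.
\end{proof}

\begin{lemma}\label{lem:reflect}
For $a,b\in S$ we have $d(2a-b)\le16\delta|a-b|$.
\end{lemma}

\begin{proof}
Let $s=|a-b|>0$, $U=\Sigma\cap\B(a,3s)$ and $A=\Sigma\cap\CB(a,2s)$. For $w\in U$ and $0\le t\le\frac12$ put $q_t(w)=(1-t)w+tb$. By \eqref{eq:conv} we have $d(q_t(w))\le2\delta s$, and hence
\[
|\rho(q_t(w))-q_t(w)|\le8\delta s .
\]
If $w\notin A$, then $|q_t(w)-a|\ge2s(1-t)-ts\ge s/2$, so $\rho(q_t(w))\ne a$. Since $\rho\circ q_0$ is the inclusion, Lemma~\ref{lem:degree} provides $w\in U$ with $\rho(q_{1/2}(w))=a$. For this point, $|w-(2a-b)|=2|q_{1/2}(w)-a|\le16\delta s$.
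\end{proof}

Let $K=\conv(S\cup(-S))$. This is a compact, symmetric, convex subset of $\CB(0,1)$. We claim that
\begin{equation}\label{eq:4K}
d\le120\,\delta\qquad\text{on }4K\cap\CB(0,1).
\end{equation}
By Lemma~\ref{lem:reflect} with $a=0$, every point of $-S$ is within $16\delta$ of $\Sigma$. So \eqref{eq:conv} gives $d\le18\delta$ on $K$. If $|z|\le\frac12$, the points of $\Sigma$ nearest to $z$ lie in $S$, since $0\in\Sigma$. Lemma~\ref{lem:reflect} with $b=0$ then gives $d(2z)\le2d(z)+16\delta$. Applying this twice proves \eqref{eq:4K}.

\subsection{The approximating plane}

Let $\Pi$ be the nearest point projection onto $K$. It is continuous and odd, and both $|\Pi z|$ and $|z-\Pi z|$ are at most $|z|$. Define the homogeneous map
\[
f(z)=4|z|\,\Pi\Bigl(\frac{z}{4|z|}\Bigr),\qquad f(0)=0 .
\]
Let $|z|=\frac14$ and $a\in K$. The point $\Pi z+a/4$ belongs to $4K\cap\CB(0,\frac12)$. By \eqref{eq:4K}, it is within $120\delta$ of some $a'\in S\subset K$. Since $\langle z-\Pi z,a'-\Pi z\rangle\le0$, we get $\langle z-\Pi z,a\rangle\le480\delta|z|$. By symmetry and homogeneity,
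\begin{equation}\label{eq:normal}
|\langle z-f(z),a\rangle|\le480\,\delta|z|\qquad\text{for all }z\in\R^n,\ a\in K .
\end{equation}
As $f(u)\in4|u|K$, it follows that $f$ is an $\eta$-projection with $\eta=1920\,\delta$.

In the next lemma, the implied constants in the hypotheses are the absolute ones supplied by Lemma~\ref{lem:proj}.

\begin{lemma}\label{lem:dim}
Let $P\subset\R^n$ be a subspace.
\begin{enumerate}
\item[{\rm(i)}] If $|f(v)|\lesssim\Delta|v|$ on $P^\perp$, then $\dist(\cdot,P)\lesssim\Delta$ on $S$, and $\dim P\ge m$.
\item[{\rm(ii)}] If $|f(p)-p|\lesssim\Delta|p|$ on $P$, then $d\lesssim\Delta$ on $P\cap\CB(0,1)$, and $\dim P\le m$.
\item[{\rm(iii)}] If both hypotheses hold, then $\pi_P(\Sigma\cap\B(0,1))\supset P\cap\CB(0,\frac14)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=\Sigma\cap\B(0,1)$, $A=\Sigma\cap\CB(0,\frac12)$, $D=P\cap\B(0,1)$ and $D'=P\cap\CB(0,\frac14)$.

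(i) For $a\in S$ and a unit vector $v\in P^\perp$, inequality \eqref{eq:normal} gives $|\langle v,a\rangle|\lesssim\Delta$. This is the first claim.

Consequently, the maps $w\mapsto\rho(w+t(\pi_Pw-w))$, $0\le t\le1$, move the points of $U$ by $O(\Delta)$. None of them takes the value $0$ on $U\setminus A$. By Lemma~\ref{lem:degree}, the map
\begin{equation}\label{eq:factor}
\rho\circ\pi_P\colon(U,U\setminus A)\to(\Sigma,\Sigma\setminus\{0\})
\end{equation}
is nonzero on $H_m$. It factors through $(D,D\setminus\rho^{-1}(0))$, so \eqref{eq:vanish} gives $\dim P\ge m$.

(ii) For $p\in\overline D$ we have $f(p)\in4K\cap\CB(0,1)$. Hence $d(p)\lesssim\Delta$ by \eqref{eq:4K}, and $\pi_P\circ\rho$ moves the points of $\overline D$ by $O(\Delta)$. As a map $(\overline D,\partial D)\to(P,P\setminus\{0\})$ it is therefore homotopic to the inclusion, and so it is nonzero on $H_{\dim P}$. It factors through $(\Sigma,\Sigma\setminus P^\perp)$. By \eqref{eq:vanish}, $\dim P\le m$.

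(iii) By the estimates in (i) and (ii), the map \eqref{eq:factor} factors through $(D,D\setminus D')$. Hence $\pi_P\colon(U,U\setminus A)\to(D,D\setminus D')$ is nonzero on $H_m$. For $p\in D'$, the inclusion $(D,D\setminus D')\to(D,D\setminus\{p\})$ induces an isomorphism. So $\pi_P$ cannot omit $p$ on $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
If $m\le n-m$, apply Lemma~\ref{lem:proj} to $f$ with $k=m$. Its first alternative is excluded by Lemma~\ref{lem:dim}\,(ii).

If $m>n-m$, apply it to $\mathrm{Id}-f$ with $k=n-m$. The first alternative would give a subspace of dimension $n-m+1$ on which $|f(v)|\lesssim\Delta|v|$. This is excluded by Lemma~\ref{lem:dim}\,(i).

In both cases we obtain a subspace $P$ with $|f(z)-\pi_Pz|\lesssim\Delta|z|$ for all $z$. By Lemma~\ref{lem:dim}\,(i) and (ii), $\dim P=m$ and $\theta(0,1)\lesssim\Delta$. Since $\pi_P$ does not increase $\HM$, part (iii) gives \eqref{eq:ahlfors}.
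\end{proof}

\section{From flatness to $C^{1,\alpha}$ and $W^{2,p}$ graphs}

Here we prove part (2) of Theorem~\ref{thm:reg} and the `if' parts of (3) and (4). The manifold $\Sigma$ is compact. In this section, implied constants may depend on $\Sigma$, $\alpha$ and $p$.

\subsection{Tangent planes}

The passage from summable flatness to $C^1$ regularity is standard; cf.\ \cite[Proposition 9.1]{DKT}. We include it because we need the pointwise estimate \eqref{eq:tangent}. Let $P(x,r)$ be a plane realizing $\theta(x,r)$. For $m$-planes $P,Q$ write
\[
\angle(P,Q)=\|\pi_P-\pi_Q\|=\max_{p\in P,\,|p|=1}\dist(p,Q),
\qquad\text{and set}\qquad
\Theta(x,r)=\sum_{j\ge0}\theta(x,4^{-j}r).
\]

\begin{lemma}\label{lem:C1}
If $\int_0^1\theta_\Sigma(r)\,dr/r<\infty$, then $\Sigma$ is a $C^1$ submanifold, and
\begin{equation}\label{eq:tangent}
\angle(T_x\Sigma,T_y\Sigma)\lesssim\Theta(x,4r)+\Theta(y,r)\qquad\text{for }x,y\in\Sigma,\ r=|x-y|>0 .
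\end{equation}
\end{lemma}

\begin{proof}
Let $x,y\in\Sigma$, $|x-y|\le r$ and $3r\le s\le16r$. For $p\in P(y,r)$ with $|p|=r$, choose $a\in\Sigma$ with $|a-y-p|\le r\theta(y,r)$. Both $a$ and $y$ lie in $\CB(x,s)$, so $\dist(a-y,P(x,s))\le2s\theta(x,s)$. Hence
\begin{equation}\label{eq:tilt}
\angle(P(y,r),P(x,s))\lesssim\theta(y,r)+\theta(x,s).
\end{equation}
By assumption, $\Theta(x,r)\to0$ uniformly in $x$ as $r\to0$. By \eqref{eq:tilt} with $y=x$, the planes $P(x,r)$ converge to a plane $T_x$, and $\angle(T_x,P(x,r))\lesssim\Theta(x,r)$. Using \eqref{eq:tilt} once more, we obtain \eqref{eq:tangent} for the planes $T_x$. We also obtain
\begin{equation}\label{eq:chord}
\dist(y-x,T_x)\lesssim\Theta(x,|x-y|)\,|x-y|.
\end{equation}

Thus, near any $x_0\in\Sigma$, all chords of $\Sigma$ make a small angle with $T_{x_0}$. The projection onto $T_{x_0}$ is injective there, and it is open by invariance of domain. So $\Sigma$ is locally the graph of a Lipschitz function $u$ on an open subset of $T_{x_0}$. By \eqref{eq:chord}, $u$ is differentiable everywhere, and the tangent planes of its graph are the planes $T_x$. By \eqref{eq:tangent}, $Du$ is continuous.
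\end{proof}

Taking $R=\sqrt r$ in the first inequality of \eqref{eq:main}, we get $\theta_\Sigma(r)\lesssim\sigma_\Sigma(\sqrt r)+\sqrt r$. So Lemma~\ref{lem:C1} proves Theorem~\ref{thm:reg}\,(2).

If $\sigma_\Sigma(R)\lesssim R^{\alpha/(1-\alpha)}$, we take $R=r^{1-\alpha}$ and get $\theta_\Sigma(r)\lesssim r^\alpha$. By \eqref{eq:tangent}, the tangent planes are then $\alpha$-H\"older continuous. This is the `if' part of (3).

\subsection{Uniform density bounds and Sobolev estimates}

Assume that $\KM\in L^p(\Sigma,\HM)$ with $p>m$. Condition $\mathbf A(x,0,\kappa)$ holds whenever $\kappa>0$ and $\KM(x)\le\kappa$. So Proposition~\ref{prop:local} gives
\begin{equation}\label{eq:pointwise}
\theta(x,r)\lesssim\KM(x)\,r .
\end{equation}

We first show that \eqref{eq:ahlfors} holds uniformly on $\Sigma$. Put $b=c_0/(2L)$. If $\KM(x)\le\kappa$, then \eqref{eq:ahlfors} holds with $r=b/\kappa$. Hence $\Sigma\cap\B(x,b/\kappa)$ contains a point $x'$ with $\KM(x')^p\lesssim\kappa^m$. As $p>m$, there is a $\kappa_0>0$, independent of $x$, such that
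\[
\KM(x')\le\kappa/2\qquad\text{if }\kappa\ge\kappa_0 .
\]

Now let $\KM(x)<\infty$, and choose $J$ with $\KM(x)\le2^J\kappa_0$. Repeating the previous step $J$ times, we find $x^*\in\Sigma$ with
\[
\KM(x^*)\le\kappa_0,\qquad|x-x^*|\le\sum_{j=1}^J\frac{b}{2^j\kappa_0}\le\frac b{\kappa_0}.
\]
By \eqref{eq:shift}, condition $\mathbf A(x,b,\kappa_0)$ holds. The points where $\KM$ is finite are dense, by Szpilrajn's theorem, so this condition holds at every $x\in\Sigma$. Therefore \eqref{eq:ahlfors} holds for all $x\in\Sigma$ and all $r\le b/\kappa_0$.

For such $x$ and $r$, the set $\Sigma\cap\B(x,r)$ contains a point where $\KM\le\kappa:=Cr^{-m/p}$. Then $\mathbf A(x,\kappa r,\kappa)$ holds, and Proposition~\ref{prop:local} gives $\theta(x,r)\lesssim r^{1-m/p}$. So Lemma~\ref{lem:C1} applies. Inserting \eqref{eq:pointwise} into \eqref{eq:tangent}, we obtain
\[
\angle(T_x\Sigma,T_y\Sigma)\lesssim\bigl(\KM(x)+\KM(y)\bigr)|x-y| .
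\]
Write $\Sigma$ locally as the graph of a $C^1$ function $u$ on a ball, with $|Du|\le1$. The function $g(\xi)=\KM(\xi,u(\xi))$ is in $L^p$, and
\[
|Du(\xi)-Du(\xi')|\lesssim\bigl(g(\xi)+g(\xi')\bigr)|\xi-\xi'| .
\]
By Haj\l asz's theorem, $u\in W^{2,p}$. This proves the `if' part of Theorem~\ref{thm:reg}\,(4).

\section{Reverse estimates and sharpness}

\subsection{The aperture of flat sets}

\begin{lemma}\label{lem:reverse}
If $z\notin\Sigma$, $F(z)>0$ and $a\in\Gamma(z)$, then $\sigma(z)\le8\,\theta(a,2F(z))$.
\end{lemma}

\begin{proof}
Let $P$ realize $\theta=\theta(a,2F)$. The set $\Gamma(z)$ lies in $\CB(a,2F)$ and within $2F\theta$ of $a+P$. The same is then true of $c\in\conv\Gamma(z)$. The projection of $c$ onto $a+P$ lies in $\CB(a,2F)$, so it is within $2F\theta$ of $\Sigma$. Thus $d(c)\le4F\theta$, and \eqref{eq:centre} completes the proof.
\end{proof}

Since $F\le d$, this proves the second inequality in \eqref{eq:main}. The two inequalities show that $\sigma_\Sigma$ tends to zero at $0$ if and only if $\theta_\Sigma$ does. This is Theorem~\ref{thm:reg}\,(1).

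If $\Sigma$ is a compact $C^{1,\alpha}$ submanifold, then $\theta_\Sigma(r)\le Cr^\alpha$. Lemma~\ref{lem:reverse} gives $\sigma\le8C(2\sigma d)^\alpha$, that is, $\sigma=O(d^{\alpha/(1-\alpha)})$. This recovers the estimate of \cite{BFT} and completes the proof of (3).

\subsection{Global medial curvature of $W^{2,p}$ graphs}

Let $\Sigma$ be a compact $W^{2,p}$ submanifold, and fix $q\in(m,p)$. There are $\ell_0>0$ and finitely many functions in $W^{2,p}(\R^m,\R^{n-m})$ such that each set $\Sigma\cap\B(x,\ell_0)$, $x\in\Sigma$, lies in the graph of one of them, in suitable coordinates. Fix $x$, call that function $u$, and write $x=(\xi,u(\xi))$.

Let $F(z)>0$ and $\ell=\ell(z,x)$. If $\ell\ge\ell_0$, then $\sigma(z)/\ell\le1/\ell_0$. Otherwise choose $a,b\in\Gamma(z)$ with $|a-b|\ge F$. The vector $z-a$ is normal to $T_a\Sigma$, so
\[
|a-b|^2=2\langle z-a,b-a\rangle\le2d\,\dist(b-a,T_a\Sigma)\le2d\,|a-b|\osc_{\CB(\xi,\ell)}Du .
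\]
By Morrey's inequality,
\[
\sigma(z)\le\frac{|a-b|}d\le2\osc_{\CB(\xi,\ell)}Du\le C\ell\,\bigl(\mathcal M(|D^2u|^q)(\xi)\bigr)^{1/q},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence
\[
\KM(x)\le\ell_0^{-1}+C\bigl(\mathcal M(|D^2u|^q)(\xi)\bigr)^{1/q}.
\]
As $\mathcal M$ is bounded on $L^{p/q}$, we conclude that $\KM\in L^p(\Sigma,\HM)$. This finishes the proof of Theorem~\ref{thm:reg}.

\subsection{The logarithm is necessary}

Let $k=\min\{m,n-m\}$, and choose $\eps>0$ with $\lambda:=\eps\log(2\sqrt k)\le1$. Let $\gamma\subset\R^2$ be the graph of $\varphi(t)=\eps t\log|t|$.

On any interval $J$ of length $h$, the function $\varphi$ differs from an affine function by $O(\eps h)$. Indeed, if $\dist(J,0)\le h$, compare it with $\eps t\log h$. Otherwise use $|\varphi''|\le\eps/h$. For $z\in\R^2\setminus\gamma$, the set $\Gamma(z)$ lies over an interval of length $2F$. So $c(z)$ is within $O(\eps F)$ of $\gamma$, and \eqref{eq:centre} gives $\sigma(z)\lesssim\eps$.

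Now consider the $m$-manifold
\[
\Sigma=\gamma^k\times\R^{m-k}\times\{0\}\ \subset\ (\R^2)^k\times\R^{m-k}\times\R^{n-m-k}.
\]
For a product, $\Gamma(z)$ is the product of the sets of nearest points in the factors. Thus $d^2=\sum d_i^2$ and $F^2\le\sum F_i^2$, and so $\sigma_\Sigma(R)\lesssim\eps$ for all $R$.

Let $P$ realize $\theta=\theta(0,1)$. The space $(\R^2)^k\times\R^{m-k}$ has dimension $m+k$, so it contains a $k$-dimensional subspace orthogonal to $P$. Let $Q$ be the orthogonal projection onto that subspace. Then $|Qx|\le\theta$ for $x\in\Sigma\cap\CB(0,1)$.

Denote the standard basis of the $i$-th copy of $\R^2$ by $e_i,e_i'$. The set $\Sigma\cap\CB(0,1)$ contains the points $e_i$, and it contains the points
\[
\frac1{2\sqrt k}\sum_{i=1}^k\pm(e_i-\lambda e_i')
\]
for all choices of signs. Averaging over the signs, we get
\[
\sum_i|Qe_i|^2\le k\theta^2,\qquad\sum_i|Q(e_i-\lambda e_i')|^2\le4k\theta^2,
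\qquad\text{and so}\qquad
\sum_i|Qe_i'|^2\le\frac{9k\theta^2}{\lambda^2}.
\]
The restriction of $Q$ to $\R^{m-k}$ has rank at most $k$ and norm at most $\theta$. Therefore
\[
k=\|Q\|_{HS}^2\le2k\theta^2+9k\theta^2/\lambda^2\le11k\theta^2/\lambda^2 .
\]
It follows that $\theta\ge\lambda/4\ge\eps L/8$. Letting $R\to\infty$ in the first inequality of \eqref{eq:main}, we see that the factor $L$ is optimal. This finishes the proof of Theorem~\ref{thm:flat}.

\subsection{The Dini condition is sharp}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
For $|t|\le\frac12$ set
\[
u(t)=t\sin\psi(|t|),\qquad u(0)=0,\qquad\text{where }\psi(t)=\int_t^1\frac{\omega(s)}s\,ds .
\]
Since $\psi(t)\to\infty$ as $t\to0$, the quotient $u(t)/t$ oscillates between $-1$ and $1$. So the graph of $u$ has no tangent line at the origin.

We claim that on every interval $J\subset[-\frac12,\frac12]$ of length $h\le\frac14$, the function $u$ differs from an affine function by $O(h\omega(h))$. By concavity, $\omega$ is subadditive and $\omega(s)/s$ is nonincreasing. If $\dist(J,0)\le h$, then for $t\in J$
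\[
|u(t)-t\sin\psi(2h)|\le|t|\,\omega(2h)\log\frac{2h}{|t|}\lesssim h\,\omega(h).
\]
Otherwise, both $\psi(|t|)$ and $\omega(|t|)$ oscillate by at most $\omega(h)$ on $J$. Since
\[
u'(t)=\sin\psi(|t|)-\omega(|t|)\cos\psi(|t|),
\]
we get $\osc_Ju'\lesssim\omega(h)$. This proves the claim.

Complete the graph of $u$ to a Jordan curve $\Sigma$ by a smooth arc, with matching tangents at both ends. Away from the origin, $\Sigma$ is a $C^1$ curve whose unit tangent has modulus of continuity $O(\omega(h)+h)=O(\omega(h))$. Together with the claim, this gives $\theta_\Sigma(r)=O(\omega(r))$. By the second inequality in \eqref{eq:main}, $\sigma_\Sigma(R)=O(\omega(R))$. In particular $\sigma_\Sigma(R)\to0$, so $\Sigma$ has positive $\mu$-reach for every $\mu<1$.
\end{proof}

\end{document}
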